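\documentclass{amsart}

\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,heightrounded]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\la}{\rightharpoonup}
\newcommand{\ra}{\leftharpoonup}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Folding crossed products and the Drinfeld double]{Folding of infinite iterated crossed products of Hopf algebras and the Drinfeld double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a dual pair of Hopf algebras of any dimension, we identify the two-sided infinite iterated crossed product with a one-sided one built from the Drinfeld double. This removes finite-dimensionality from a theorem of De and Kodiyalam and determines the action occurring in it. In finite dimensions we show that the double is a complete invariant of their inclusion, and that its crossed product decomposition is unique up to an inner automorphism.
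\end{abstract}
\maketitle

\section{Introduction}

This note starts from a theorem of De and Kodiyalam \cite{DK1}. To a finite-dimensional Hopf algebra $H$ they attach the algebra $B=\cdots\rtimes H\rtimes H^*\rtimes H\rtimes\cdots$ and the subalgebra $A$ obtained by leaving out two adjacent factors. They call $A\subseteq B$ the derived pair of $H$, and prove that $B\cong A\rtimes L$ for some outer action of $L=D(H)^{cop}$, where $D(H)$ is the Drinfeld double, and that no other finite-dimensional Hopf algebra will do. So the pair determines the double. Their theorem does not say whether the double determines the pair, or how many such decompositions of $B$ there are. Its proof uses integrals, and hence finite-dimensionality.

Informally, our result is that $B$ can be folded in two, and that the folded algebra is the one-sided iterated crossed product of the double. In finite dimensions this reads
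$$
(A\subseteq B)\ \cong\ \big(\cdots\rtimes L^*\rtimes L\rtimes L^*\ \subseteq\ \cdots\rtimes L^*\rtimes L\rtimes L^*\rtimes L\big).
$$
The isomorphism is explicit, and exists for any two non-degenerately paired Hopf algebras with bijective antipodes, over any field. Both halves of the theorem of \cite{DK1} extend to this setting, with uniqueness among all Hopf algebras. In finite dimensions we also obtain the converse of that theorem: two derived pairs are isomorphic \emph{if and only if} the doubles are isomorphic. Moreover, any two decompositions of $B$ as a crossed product of $A$ are then conjugate by a unit of $A$. We show by example that these last two statements fail in infinite dimensions.

Apart from \cite{DK1}, the closest earlier work concerns semisimple Hopf algebras. Nill and Szlach\'anyi \cite{NS} studied $B$ for finite-dimensional $C^*$-Hopf algebras and showed that the double coacts on it universally. De and Kodiyalam \cite{DK2} embedded the planar algebra of $D(H)$ into the two-cabling of that of $H^*$, for $H$ semisimple and cosemisimple. This embeds finite iterated crossed products of the double, as proper subalgebras, in those of $H$. De \cite{De} proved the $\mathrm{II}_1$ factor version of the crossed product theorem for Kac algebras. For those von Neumann completions, completeness of the invariant follows from Popa's classification \cite{Po}, but that route gives no isomorphism of the algebras considered here and is not available without semisimplicity.

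\section{Iterated crossed products}

We fix a field $k$. Algebras, subalgebras and homomorphisms are unital, and Hopf algebras may be infinite-dimensional. We write $\Delta(t)=t_1\otimes t_2$. If a Hopf algebra $T$ acts on an algebra $C$, then $C\rtimes T$ is $C\otimes T$ with product $(c\otimes t)(d\otimes s)=c(t_1\cdot d)\otimes t_2s$. An inclusion $A\subseteq B$ is \emph{irreducible} if the centraliser $A'\cap B$ is $k1$, and an action is \emph{outer} if $C\subseteq C\rtimes T$ is irreducible.

The construction below is that of \cite{NS,DK1}, arranged so that only one of the two alternating algebras needs a coproduct. Let $T$ be a Hopf algebra with bijective antipode. It acts on the algebra $T^*$ on both sides, by the commuting translations $(t\la\varphi)(s)=\varphi(st)$ and $(\varphi\ra t)(s)=\varphi(ts)$. A \emph{partial dual} of $T$ is a subalgebra $T^\vee\subseteq T^*$ stable under both. Given one, put $T^i=T$ for odd $i$ and $T^i=T^\vee$ for even $i$. For an interval $I\subseteq\mathbb Z$, let $T^I$ be the algebra generated by copies $\{a^{(i)}:a\in T^i\}$ of the algebras $T^i$, $i\in I$, called \emph{sites}, subject to
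\begin{equation}\label{chain}
\begin{aligned}
a^{(i)}b^{(j)}&=b^{(j)}a^{(i)} &&(|i-j|\ge2),\\
t^{(i+1)}\varphi^{(i)}&=(t_1\la\varphi)^{(i)}\,t_2^{(i+1)} &&(i\text{ even}),\\
\varphi^{(i+1)}t^{(i)}&=t_1^{(i)}\,(\varphi\ra t_2)^{(i+1)} &&(i\text{ odd}).
\end{aligned}
\end{equation}
For any $J\subseteq I$, let $T^J$ be the subalgebra generated by the sites in $J$. The next lemma shows that this notation is consistent.

\begin{lemma}\label{normal}
For a finite set $J\subseteq I$, taken in any order, multiplication $\bigotimes_{j\in J}T^j\to T^J$ is bijective. Hence multiplication $T^J\otimes T^{J'}\to T^{J\cup J'}$ is bijective for all disjoint $J,J'\subseteq I$. Also $T^{(-\infty,1]}=T^{(-\infty,0]}\rtimes T$, where $T$ acts by $\la$ on the last tensor factor.
\end{lemma}

\begin{proof}
We define an algebra structure on $C=T^i\otimes\cdots\otimes T^j$ by induction on $j$. If $j$ is even, $T$ acts on $C$ by $\la$ on the last factor, and the next algebra is $C\rtimes T$. If $j$ is odd, $\Delta$ on the last factor makes $C$ a right $T$-comodule algebra, $d\mapsto d_{[0]}\otimes d_{[1]}$, and the next algebra is $C\otimes T^\vee$ with the associative product
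$$(c\otimes\varphi)(d\otimes\psi)=cd_{[0]}\otimes(\varphi\ra d_{[1]})\psi .$$
Since the translations commute, $\la$ on the new factor is again an action, so the induction continues. These algebras satisfy \eqref{chain}, and \eqref{chain} rewrites every word in increasing order of sites. So they are the $T^{[i,j]}$, and $T^I$ is their direct limit.

The exchange maps $t\otimes\varphi\mapsto(t_1\la\varphi)\otimes t_2$ and $\varphi\otimes t\mapsto t_1\otimes(\varphi\ra t_2)$ have inverses
\begin{equation}\label{inv}
\varphi\otimes t\mapsto t_2\otimes(S^{-1}t_1\la\varphi),\qquad t\otimes\varphi\mapsto(\varphi\ra S^{-1}t_2)\otimes t_1 .
\end{equation}
Thus any two sites can be interchanged by a linear bijection that involves no other site, and the assertions follow.
\end{proof}

By a \emph{dual pair} $(H,K)$ we mean two Hopf algebras with bijective antipodes and a bilinear form, non-degenerate on both sides, such that
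$$\pr{fg}{x}=\pr f{x_1}\pr g{x_2},\quad \pr f{xy}=\pr{f_1}x\pr{f_2}y,\quad \pr 1x=\epsilon(x),\quad \pr f1=\epsilon(f).$$
Here and below $x,y\in H$ and $f,g\in K$. Then $\pr{Sf}x=\pr f{Sx}$. We allow the arguments of the form in either order. The finite-dimensional dual pairs are the $(H,H^*)$. Other examples are $(U(\mathfrak g),\mathcal O(G))$ for a connected complex affine algebraic group $G$, and $(\mathbb C\Gamma,\mathcal O(G))$ for a Zariski dense subgroup $\Gamma\subseteq G$.

Each member of a dual pair is a partial dual of the other, with $a\la b=\pr a{b_2}b_1$ and $b\ra a=\pr a{b_1}b_2$. We form $H^I$ with $H^\vee=K$. The last two relations in \eqref{chain} both become
\begin{equation}\label{ex}
a^{(i+1)}b^{(i)}=\pr{a_1}{b_2}\,b_1^{(i)}a_2^{(i+1)} .
\end{equation}
Since $Sg\ra S^{-1}x=S(x\la g)$ and $S^{-1}x\la Sg=S(g\ra x)$, the formulae \eqref{inv} give, for odd $i$,
\begin{equation}\label{exS}
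\begin{aligned}
x^{(i)}(Sg)^{(i+1)}&=(S(x_2\la g))^{(i+1)}\,x_1^{(i)},\\
(Sg)^{(i-1)}x^{(i)}&=x_2^{(i)}\,(S(g\ra x_1))^{(i-1)} .
\end{aligned}
\end{equation}

\begin{definition}
Put $B=H^{\mathbb Z}$, $A_-=H^{(-\infty,-1]}$, $A_+=H^{[2,\infty)}$ and $A=A_-A_+\cong A_-\otimes A_+$. The inclusion $A\subseteq B$ is the derived pair of $(H,K)$.
\end{definition}

For $(H,H^*)$ this is the derived pair of \cite{DK1}. The next argument follows \cite[Proposition 3]{DK1}, with non-degeneracy taking the place of integrals.

\begin{proposition}\label{irr}
We have $A_-'\cap B=H^{[1,\infty)}$ and $A_+'\cap B=H^{(-\infty,0]}$. In particular, $A\subseteq B$ is irreducible.
\end{proposition}

\begin{proof}
The inclusions $\supseteq$ are clear. Let $b\in H^{[i,j]}$, where $i\le0<j$, commute with $A_-$, and so with site $i-1$. Write $b$ as a sum of terms $a^{(i)}c$, with the $c\in H^{[i+1,j]}$ linearly independent. By \eqref{ex} and Lemma \ref{normal}, each coefficient $a$ satisfies $z\otimes a=\pr{a_1}{z_2}z_1\otimes a_2$ for all $z\in H^{i-1}$. Applying $\epsilon\otimes\epsilon$ gives $\pr az=\epsilon(a)\epsilon(z)$, so $a=\epsilon(a)1$. Thus $b\in H^{[i+1,j]}$, and by repetition $b\in H^{[1,j]}$.

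If instead $b$ commutes with $A_+$, write it as a sum of terms $c\,a^{(j)}$, with the $c\in H^{[i,j-1]}$ independent. Then $a\otimes z=\pr{z_1}{a_2}a_1\otimes z_2$ for all $z\in H^{j+1}$, so again each $a$ is a scalar, and by repetition $b\in H^{[i,0]}$. Finally, $H^{(-\infty,0]}\cap H^{[1,\infty)}=k1$ by Lemma \ref{normal}.
\end{proof}

\section{The Drinfeld double of a dual pair}

We recall the double of a pairing from \cite{DT} and \cite[Chapter 7]{Ma}, with the coproduct reversed so as to agree with \cite{DK1}. The \emph{double} $L$ of $(H,K)$ is the algebra generated by $K$ and $H$ subject to
\begin{equation}\label{double}
\pr{f_1}{x_2}\,x_1f_2=\pr{f_2}{x_1}\,f_1x_2 ,
\end{equation}
or equivalently to
\begin{equation}\label{straight}
xf=\pr{f_1}{S^{-1}x_3}\pr{f_3}{x_1}\,f_2x_2 .
\end{equation}
Both multiplication maps $K\otimes H\to L$ and $H\otimes K\to L$ are bijective, and $L$ is a Hopf algebra with bijective antipode and with coproduct
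$$\Delta_L(fx)=f_1x_2\otimes f_2x_1 .$$
So $K$ and $H^{cop}$ are Hopf subalgebras. Subscripts on elements of $H$ will always refer to the coproduct of $H$, and subscripts on the letter $l$ to that of $L$. In finite dimensions $L\cong D(H)^{cop}$, and $f\otimes x\mapsto f\,Sx$ identifies the Hopf algebra called $L$ in \cite{DK1} with ours.

Define $[y,g]\in L^*$ by $[y,g](fx)=\pr fy\pr gx$, and let $L^\vee$ be the span of these functionals. By non-degeneracy, $y\otimes g\mapsto[y,g]$ is a linear bijection $H\otimes K\to L^\vee$. In particular $L^\vee=L^*$ in finite dimensions.

\begin{lemma}\label{dual}
The space $L^\vee$ is a partial dual of $L$. Explicitly, $[y,g][y',g']=[yy',g'g]$ and
\begin{align*}
x\la[y,g]&=[y,\ x\la g], & f\la[y,g]&=[f_2\la y,\ f_3\,g\,S^{-1}f_1],\\
[y,g]\ra f&=[y\ra f,\ g], & [y,g]\ra x&=[S^{-1}(x_3)\,y\,x_1,\ g\ra x_2].
\end{align*}
\end{lemma}

\begin{proof}
The product formula comes from the formula for $\Delta_L$, and the unit is $[1,1]$. The two formulae on the left are immediate. For $e\in K$ and $z\in H$, \eqref{straight} gives
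\begin{align*}
[y,g](ezf)&=\pr{f_1}{S^{-1}z_3}\pr{f_3}{z_1}\pr{ef_2}y\pr g{z_2}
=\pr e{f_2\la y}\pr{f_3\,g\,S^{-1}f_1}z,\\
[y,g](xez)&=\pr{e_1}{S^{-1}x_3}\pr{e_3}{x_1}\pr{e_2}y\pr g{x_2z}
=\pr e{S^{-1}(x_3)yx_1}\pr{g\ra x_2}z,
\end{align*}
which are the two on the right.
\end{proof}

The algebras $L^I$ will always be formed with this partial dual.

\section{Coactions, crossed products and recognition}

This section contains the two general results behind our uniqueness statements. The first is of a familiar kind: compare \cite[\S4]{DK1}, the universal coactions of \cite{NS}, and the reconstruction of bialgebroids from extensions of infinite index in \cite{Ka}. The second is an algebraic counterpart of the vanishing of $1$-cohomology for Rohlin coactions on $C^*$-algebras \cite{KT}. We prove both directly.

A \emph{coaction} of a bialgebra $M$ on $B$ is a right comodule algebra structure $\rho:B\to B\otimes M$. It is \emph{Galois over $A$} if $A=\{b:\rho(b)=b\otimes1\}$ and the map
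$$\mathrm{can}_\rho:B\otimes_AB\to B\otimes M,\qquad b\otimes c\mapsto(b\otimes1)\rho(c),$$
is bijective. A \emph{complement} of $A$ in $B$ is a subalgebra $T\subseteq B$, together with a Hopf algebra structure on it, such that multiplication $A\otimes T\to B$ is bijective and $t_1aSt_2\in A$ for all $t\in T$, $a\in A$. This is the same as a decomposition $B=A\rtimes T$. A complement gives the coaction $\delta_T(at)=at_1\otimes t_2$. It is Galois over $A$, because $B\otimes_AB\cong B\otimes T$ and $b\otimes t\mapsto bt_1\otimes t_2$ has the inverse $b\otimes t\mapsto bSt_1\otimes t_2$.

\begin{proposition}\label{univ}
Let $A\subseteq B$ be irreducible with complement $T$. Let $\rho$ be a coaction of a bialgebra $M$ on $B$ with $\rho(a)=a\otimes1$ for all $a\in A$. Then $\rho=(\id\otimes\pi)\delta_T$ for a unique bialgebra map $\pi:T\to M$. If $\rho$ is Galois over $A$, then $\pi$ is bijective.
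\end{proposition}

\begin{proof}
For $t\in T$ put $w(t)=(St_1\otimes1)\rho(t_2)$. For $a\in A$ we have $ta=(t_1aSt_2)t_3$, so
$$w(t)(a\otimes1)=(St_1\,t_2\,a\,St_3\otimes1)\rho(t_4)=(a\otimes1)w(t).$$
By irreducibility, $w(t)=1\otimes\pi(t)$ for a linear map $\pi:T\to M$. Hence $\rho(t)=t_1\otimes\pi(t_2)$, and $\rho=(\id\otimes\pi)\delta_T$. Now $\pi=(\epsilon\otimes\id)\rho|_T$, so $\pi$ is unique and is an algebra map. The comodule axioms read $t_1\otimes\pi(t_2)\otimes\pi(t_3)=t_1\otimes\Delta\pi(t_2)$ and $t_1\epsilon\pi(t_2)=t$. Applying $\epsilon$ to the first factor shows that $\pi$ is a coalgebra map. The last assertion follows from $\mathrm{can}_\rho=(\id\otimes\pi)\mathrm{can}_{\delta_T}$.
\end{proof}

\begin{proposition}\label{conj}
Let $A\subseteq B$ be irreducible with a finite-dimensional complement $T$. Suppose that every finite subset of $B$ lies in a subalgebra $C$ that is a full matrix algebra over $k$ and satisfies $\delta_T(C)\subseteq C\otimes T$. Then for every complement $M$ there is a unit $u\in A$ such that $t\mapsto utu^{-1}$ is a Hopf algebra isomorphism of $T$ onto $M$.
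\end{proposition}

\begin{proof}
Proposition \ref{univ} gives a Hopf algebra isomorphism $\pi:T\to M$ with $\delta_M=(\id\otimes\pi)\delta_T$. In particular $\delta_T(\pi(t))=\pi(t_1)\otimes t_2$. Choose $C$ as in the statement containing $T$ and $M$, and put $C_0=C\cap A$.

The map $E:B\to A$, $at\mapsto\epsilon(t)a$, is given in terms of $\delta_T$ by $E(b)=b_{[0]}Sb_{[1]}$, and $b=E(b_{[0]})b_{[1]}$. So $E(C)\subseteq C_0$, and multiplication $C_0\otimes T\to C$ is bijective. Since $C$ is also stable under $\delta_M$, the same holds for $C_0\otimes M\to C$. Let $T^+$ and $M^+$ be the kernels of the counits. The left $C$-modules $V=C/CT^+$ and $W=C/CM^+$ are then free of rank one over $C_0$, on the classes $v$ and $w$ of $1$. Thus they have the same finite dimension. As $C$ is a matrix algebra, there is a $C$-module isomorphism $W\to V$. It sends $w$ to $uv$ for some $u\in C_0$ with $C_0u=C_0$, and $u$ is a unit because $C_0$ is finite-dimensional.

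Put $\gamma(t)=u^{-1}\pi(t)u$. Then $\gamma(t)v=\epsilon(t)v$ and $\delta_T(\gamma(t))=\gamma(t_1)\otimes t_2$. The element $E(\gamma(t))=\gamma(t_1)St_2$ of $C_0$ sends $v$ to $\epsilon(t)v$, and so equals $\epsilon(t)1$. Therefore $\gamma(t)=\gamma(t_1)St_2\,t_3=t$, that is, $\pi(t)=utu^{-1}$.
\end{proof}

\section{The main theorem}

Two inclusions $A\subseteq B$ and $\tilde A\subseteq\tilde B$ are called isomorphic if some algebra isomorphism $B\to\tilde B$ carries $A$ onto $\tilde A$.

\begin{theorem}\label{main}
Let $(H,K)$ be a dual pair with derived pair $A\subseteq B$ and double $L$.
\begin{enumerate}
\item There is an algebra isomorphism $\Phi:L^{(-\infty,1]}\to B$ carrying $L^{(-\infty,0]}$ onto $A$. Thus $B=A\rtimes L$ for an outer action, which $\Phi$ identifies with the translation action of $L$ on the last factor of $L^{(-\infty,0]}$.
\item If a Hopf algebra $M$, of any dimension, has a coaction on $B$ that is Galois over $A$, then $M\cong L$. This applies in particular if $B\cong A\rtimes M$ over $A$.
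\end{enumerate}
Suppose in addition that $H$ is finite-dimensional, so that $L\cong D(H)^{cop}$.
\begin{enumerate}
\item[(3)] The derived pair of a finite-dimensional Hopf algebra $\tilde H$ is isomorphic to $A\subseteq B$ if and only if $D(\tilde H)\cong D(H)$ as Hopf algebras.
\item[(4)] Any two complements of $A$ in $B$ are conjugate, together with their Hopf algebra structures, by a unit of $A$.
\end{enumerate}
\end{theorem}

The work lies in (1), and the plan is as follows. We fold $\mathbb Z$ about the site $1$, so that the two sites at distance $r$ from it come together. One of them supplies half of a copy of $L^\vee$, while the coproduct, spread over both, supplies half of a copy of $L$. We check that these copies satisfy \eqref{chain}, and then that the change of generators is triangular and hence invertible. The formulae were suggested by known facts about twisting: the Drinfeld and Heisenberg doubles are cocycle twists of a tensor product \cite{DT,Lu}, and smash products are invariant under twisting (see \cite{JLPV}). The proof does not use these facts.

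For $r\ge1$ put $p_r=1-(-1)^rr$, and for $r\ge0$ put $s_r=1+(-1)^rr$. The sequences
$$p_1,p_2,\ldots=2,-1,4,-3,\ldots\qquad\text{and}\qquad s_0,s_1,\ldots=1,0,3,-2,5,\ldots$$
partition $\mathbb Z$. Define algebra maps $\mu_r:H^{s_r}\to B$ by $\mu_0(x)=x^{(1)}$ and $\mu_r(a)=a_1^{(p_r)}a_2^{(s_r)}$ for $r\ge1$. For $j\ge0$ set
$$\lambda_j(x)=\mu_{2j}(x),\qquad\lambda_j(f)=\mu_{2j+1}(f),\qquad\theta_j[y,g]=y^{(-2j-1)}(Sg)^{(2j+2)} .$$
By Lemma \ref{dual}, $\theta_j$ is an algebra isomorphism of $L^\vee$ onto $H^{\{-2j-1,\,2j+2\}}$. In finite dimensions, $\lambda_0$ is the embedding of the double found in \cite{DK1}.

In the next three lemmas we fix $j\ge0$ and write $m=-2j$ and $n=2j+2$. Every site $\le m$ commutes with every site $\ge n$, and
\begin{align*}
\lambda_j(f)&=f_2^{(m)}f_1^{(n)}, & \theta_j[y,g]&=y^{(m-1)}(Sg)^{(n)},\\
\lambda_{j+1}(x)&=x_1^{(m-1)}x_2^{(n+1)}, & \lambda_{j+1}(f)&=f_2^{(m-2)}f_1^{(n+2)} .
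\end{align*}
Also $\lambda_j(x)$ is $x_1^{(m+1)}x_2^{(n-1)}$ if $j\ge1$, and is $x^{(m+1)}=x^{(n-1)}$ if $j=0$. In both cases \eqref{ex} and \eqref{exS} give
\begin{align}
\lambda_j(x)f^{(m)}&=\pr{f_2}{x_1}\,f_1^{(m)}\lambda_j(x_2),\label{a}\\
f^{(n)}\lambda_j(x)&=\pr{f_1}{x_2}\,\lambda_j(x_1)f_2^{(n)},\label{b}\\
\lambda_j(x)(Sg)^{(n)}&=(S(x_2\la g))^{(n)}\lambda_j(x_1).\label{c}
\end{align}

\begin{lemma}\label{hom}
The maps $\lambda_j$ on $H$ and $K$ extend to an algebra map $\lambda_j:L\to B$.
\end{lemma}

\begin{proof}
Put $N(f,x)=f_2^{(m)}\lambda_j(x)f_1^{(n)}$. By \eqref{a} and \eqref{b},
$$\lambda_j(x)\lambda_j(f)=\pr{f_2}{x_1}N(f_1,x_2),\qquad\lambda_j(f)\lambda_j(x)=\pr{f_1}{x_2}N(f_2,x_1).$$
So both sides of \eqref{double} are sent to $\pr{f_1}{x_3}\pr{f_3}{x_1}N(f_2,x_2)$.
\end{proof}

\begin{lemma}\label{near}
For all $l\in L$ and $\varphi\in L^\vee$,
$$\lambda_j(l)\theta_j(\varphi)=\theta_j(l_1\la\varphi)\lambda_j(l_2),\qquad
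\theta_j(\varphi)\lambda_{j+1}(l)=\lambda_{j+1}(l_1)\theta_j(\varphi\ra l_2).$$
\end{lemma}

\begin{proof}
For each identity, the elements $l$ satisfying it for all $\varphi$ form a subalgebra. So we may take $\varphi=[y,g]$, and $l=x$ or $l=f$. We use Lemma \ref{dual}, recalling that $\Delta_L(x)=x_2\otimes x_1$.

The first identity for $l=x$ is \eqref{c}. For $l=f$ its right side is
\begin{align*}
\theta_j[f_2\la y,\,f_3gS^{-1}f_1]\,\lambda_j(f_4)
&=(f_2\la y)^{(m-1)}f_5^{(m)}(f_1\,Sg\,Sf_3\,f_4)^{(n)}\\
&=(f_2\la y)^{(m-1)}f_3^{(m)}(f_1\,Sg)^{(n)} .
\end{align*}
By \eqref{ex} this is $f_2^{(m)}y^{(m-1)}(f_1Sg)^{(n)}=\lambda_j(f)\theta_j[y,g]$.

The second identity for $l=f$ also follows from \eqref{ex}:
$$\theta_j[y,g]\,\lambda_{j+1}(f)=f_2^{(m-2)}f_1^{(n+2)}(y\ra f_3)^{(m-1)}(Sg)^{(n)}=\lambda_{j+1}(f_1)\,\theta_j[y\ra f_2,g].$$
For $l=x$ its right side is
\begin{align*}
&\lambda_{j+1}(x_4)\,\theta_j[S^{-1}(x_3)yx_1,\,g\ra x_2]\\
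&\qquad=(x_4S^{-1}(x_3)yx_1)^{(m-1)}x_5^{(n+1)}(S(g\ra x_2))^{(n)}\\
&\qquad=(yx_1)^{(m-1)}x_3^{(n+1)}(S(g\ra x_2))^{(n)} .
\end{align*}
By \eqref{exS} this is $(yx_1)^{(m-1)}(Sg)^{(n)}x_2^{(n+1)}=\theta_j[y,g]\lambda_{j+1}(x)$.
\end{proof}

\begin{lemma}\label{far}
For $i\ne j$, the images of $\theta_i$ and $\theta_j$ commute, and so do those of $\lambda_i$ and $\lambda_j$. For $i\notin\{j,j+1\}$, the images of $\lambda_i$ and $\theta_j$ commute.
\end{lemma}

\begin{proof}
No two of the sites $p_r$ are adjacent, which settles the first claim. Next, two sites commute if their distances from $1$ differ by at least $2$. These distances are $2j$ for $\lambda_j(H)$, $2j+1$ for $\lambda_j(K)$, and $2j+1$ and $2j+2$ for $\theta_j$. The only case left is that of $\lambda_j(K)$ and $\lambda_{j+1}(H)$. Applying \eqref{ex} to the sites $m-1,m$ in one product and to the sites $n,n+1$ in the other, we get
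\[
\lambda_j(f)\lambda_{j+1}(x)=\pr{f_2}{x_2}\,x_1^{(m-1)}f_3^{(m)}f_1^{(n)}x_3^{(n+1)}=\lambda_{j+1}(x)\lambda_j(f).\qedhere
\]
\end{proof}

\begin{proposition}\label{fold}
The formulae $\Phi(l^{(1-2j)})=\lambda_j(l)$ and $\Phi(\varphi^{(-2j)})=\theta_j(\varphi)$, for $j\ge0$, define an algebra isomorphism $\Phi:L^{(-\infty,1]}\to B$ with $\Phi(L^{(-\infty,0]})=A$.
\end{proposition}

\begin{proof}
Lemmas \ref{hom}, \ref{near} and \ref{far} verify the defining relations of $L^{(-\infty,1]}$, so $\Phi$ is an algebra map.

Let $B_{-1}\subseteq B$ be generated by all the sites $p_r$, and for $r\geq0$ let $B_r$ be generated by $B_{r-1}$ and site $s_r$. The map
$$B_{r-1}\otimes H^{s_r}\to B_r,\qquad b\otimes a\mapsto b\,\mu_r(a),$$
is bijective. For $r=0$ this is Lemma \ref{normal}. For $r\ge1$ the map is $b\otimes a\mapsto b\,a_1^{(p_r)}\otimes a_2$, which has inverse $b\otimes a\mapsto b\,(Sa_1)^{(p_r)}\otimes a_2$, followed by the bijection of Lemma \ref{normal}. Taking $r=2j$ and $r=2j+1$, and using the bijection $H\otimes K\to L$, we see that
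$$B_{2j-1}\otimes L\to B_{2j+1},\qquad b\otimes l\mapsto b\,\lambda_j(l),$$
is bijective.

Likewise let $C_{-1}\subseteq L^{(-\infty,1]}$ be generated by the even sites, and for $j\geq0$ let $C_j$ be generated by $C_{j-1}$ and site $1-2j$. By Lemma \ref{normal}, multiplication $C_{j-1}\otimes L\to C_j$ is bijective. The restriction $\Phi:C_{-1}\to B_{-1}$ is the tensor product of the isomorphisms $\theta_j$, so it is bijective. By induction $\Phi$ maps each $C_j$ bijectively onto $B_{2j+1}$. Taking unions, $\Phi$ is bijective.

Finally, $\Phi(L^{(-\infty,0]})$ is generated by $B_{-1}$ and the images of the $\mu_r$ with $r\ge2$. Since
\begin{equation}\label{solve}
a^{(s_r)}=(Sa_1)^{(p_r)}\mu_r(a_2)\qquad(r\ge1),
\end{equation}
it is the subalgebra generated by all sites other than $s_0=1$ and $s_1=0$, namely $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition \ref{fold} and Lemma \ref{normal}, and outerness from Proposition \ref{irr}. Thus $\lambda_0(L)\cong L$ is a complement of $A$, and Proposition \ref{univ} gives (2). Let $\delta:B\to B\otimes L$ be the coaction of this complement.

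(3) We mark the objects attached to $\tilde H$ with a tilde. If $\Psi:B\to\tilde B$ is an isomorphism of derived pairs, then $(\Psi^{-1}\otimes\id)\tilde\delta\Psi$ is Galois over $A$. By Proposition \ref{univ} there is a unique Hopf algebra isomorphism $\pi:L\to\tilde L$ with
\begin{equation}\label{induced}
\tilde\delta\,\Psi=(\Psi\otimes\pi)\,\delta .
\end{equation}
This step is valid for all dual pairs. Conversely, let $\pi:L\to\tilde L$ be a Hopf algebra isomorphism. Since $L^\vee=L^*$ and $\tilde L^\vee=\tilde L^*$, we may apply $\pi$ at the odd sites and $\varphi\mapsto\varphi\circ\pi^{-1}$ at the even ones. This preserves \eqref{chain}, and so defines an isomorphism $\pi_*:L^{(-\infty,1]}\to\tilde L^{(-\infty,1]}$. By (1), $\Psi=\tilde\Phi\pi_*\Phi^{-1}$ is an isomorphism of derived pairs. It satisfies \eqref{induced}, because $\Psi\lambda_0=\tilde\lambda_0\pi$.

(4) The algebra map $\delta$ is trivial on $A$, and $\delta\lambda_0(l)=\lambda_0(l_1)\otimes l_2$. Using \eqref{solve} with $r=1$, we find for $a_\pm\in A_\pm$ that
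\begin{equation}\label{coact}
\delta(a_-f^{(0)}x^{(1)}a_+)=a_-f_1^{(0)}x_2^{(1)}a_+\otimes f_2x_1 .
\end{equation}
(In the $C^*$-case this is, up to conventions, the two-site coaction of \cite{NS}.) Hence the algebras $H^{[-r,r+1]}$, $r\geq0$, whose union is $B$, are stable under $\delta$. The duality theorem of \cite{BM} states that $(C\rtimes T)\rtimes T^*\cong M_d(C)$ for any action of a $d$-dimensional Hopf algebra $T$ on an algebra $C$. Applying it $r+1$ times, starting from $C=k$, shows that $H^{[-r,r+1]}$ is a full matrix algebra over $k$. Now Proposition \ref{conj} shows that every complement is conjugate to $\lambda_0(L)$.
\end{proof}

The assignments $\Psi\mapsto\pi$ and $\pi\mapsto\Phi\pi_*\Phi^{-1}$ in the proof of (3) respect composition. This gives the following.

\begin{corollary}
For finite-dimensional $H$, the homomorphism defined by \eqref{induced} from the automorphism group of the derived pair to the group of Hopf algebra automorphisms of $D(H)$ is a split surjection. \qed
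\end{corollary}

The dual pair itself is recovered, in any dimension, if the two halves of $A$ are remembered separately.

\begin{corollary}
Two dual pairs $(H,K)$ and $(\tilde H,\tilde K)$ are isomorphic, by Hopf algebra isomorphisms preserving the forms, if and only if there is an algebra isomorphism $\Psi:B\to\tilde B$ with $\Psi(A_-)=\tilde A_-$ and $\Psi(A_+)=\tilde A_+$.
\end{corollary}

\begin{proof}
An isomorphism of dual pairs clearly gives such a $\Psi$. Conversely, given $\Psi$, take $\pi$ as in \eqref{induced}. By Proposition \ref{irr}, $\Psi$ carries $B_-=H^{(-\infty,0]}$ and $B_+=H^{[1,\infty)}$ onto their counterparts in $\tilde B$. By \eqref{coact}, $K$ is the smallest subspace $U\subseteq L$ with $\delta(B_-)\subseteq B_-\otimes U$, and $H$ is the smallest with $\delta(B_+)\subseteq B_+\otimes U$. So $\pi$ restricts to Hopf algebra isomorphisms $K\to\tilde K$ and $H\to\tilde H$.

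By \eqref{ex} and \eqref{coact}, $bc=\pr{c_{[1]}}{b_{[1]}}\,c_{[0]}b_{[0]}$ for all $b\in B_+$ and $c\in B_-$. Use the same identity in $\tilde B$ for $\Psi(x^{(1)})$ and $\Psi(f^{(0)})$, and apply $\Psi^{-1}$. This gives $x^{(1)}f^{(0)}=\pr{\pi f_2}{\pi x_1}f_1^{(0)}x_2^{(1)}$. Comparing with \eqref{ex} and applying $\epsilon\otimes\epsilon$, we obtain $\pr{\pi f}{\pi x}=\pr fx$.
\end{proof}

\begin{remark}
The derived pair alone carries strictly less information. The double respects tensor products, and $D(H)\cong D(H^{*cop})$. So for a finite non-abelian group $G$, Theorem \ref{main}(3) shows that $kG\otimes kG$ and $kG\otimes(kG)^*$ have isomorphic derived pairs. The first of these is cocommutative, while the second is neither commutative nor cocommutative.
\end{remark}

\begin{remark}
Parts (3) and (4) of Theorem \ref{main} fail in infinite dimensions. Take $k=\mathbb Q$, $H=k[x^{\pm1}]$ and $K=k[f^{\pm1}]$, with $x,f$ group-like and $\pr fx=q\in\{2,3\}$. The form is non-degenerate by Vandermonde's determinant, and $L=k[\mathbb Z^2]$ for both values of $q$. The algebra $B$ has invertible generators $e_i$, $i\in\mathbb Z$, with $e_{i+1}e_i=qe_ie_{i+1}$ and all other pairs commuting. It is a twisted group algebra of an orderable group, so its units are the non-zero multiples of monomials. The commutator subgroup of its unit group is therefore $q^{\mathbb Z}$, and the two algebras $B$ are not isomorphic.

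Further, the subalgebra $\lambda_0(L)$ becomes a second complement if $-e_1$ and $e_0e_2$ are declared group-like. Conjugation by a unit multiplies each monomial by a power of $q$, so it takes no group-like element of the first complement to $-e_1$.

For arbitrary dual pairs, Theorem \ref{main}(1) shows that $L$ together with $L^\vee\subseteq L^*$ determines the derived pair. We do not know to what extent the derived pair determines $L^\vee$.
\end{remark}

\end{document}
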